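\documentclass[CRPHYS,Unicode,manuscript]{cedram}

\usepackage{amssymb}

\title{Critical drive for hydrodynamic attractors in a resonant Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\alttitle{Forçage critique des attracteurs hydrodynamiques dans un gaz de fermions résonnant}

\keywords{Strongly correlated fermions, bulk viscosity, attractors, virial expansion, nonlinear response}

\begin{abstract}
A Fermi gas whose scattering length is ramped toward resonance has been predicted to forget its initial state and follow a hydrodynamic attractor. The prediction assumes linear response and a single relaxation time. We remove both assumptions at leading order in the fugacity, where we obtain the bulk pressure exactly for drives of any speed and amplitude. For the ramps $a^{-1}(t)=gt^{-\alpha}$ (with $\hbar=m=1$) we show that an attractor exists at this order if and only if either $\alpha<1/2$ and $g<0$, or $\alpha=1/2$ and $g<g_c\approx-0.747$. The threshold $g_c$ is given in closed form, and the attractors as explicit integrals. For $\alpha=1/2$ the initial condition fades as a power of time whose exponent varies continuously with $g$. This exponent can be measured by comparing the contact in two ramps that start at different times.
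\end{abstract}

\begin{document}

\maketitle

\section{Introduction}

In a resonant Fermi gas, a change of the scattering length $a$ acts like an isotropic expansion, and the resulting bulk pressure can be read off from the contact \cite{fujii2018}. The gas is therefore well suited for studying hydrodynamic attractors, which are curves on which different initial conditions merge before Navier-Stokes theory applies \cite{heller2015}. Predictions so far include (i) an attractor for all power-law ramps toward unitarity \cite{fujii2024, enss2024}; (ii) cyclic attractors for periodic drives \cite{mazeliauskas2026}; (iii) an early loss of memory when the bulk pressure is coupled to the energy \cite{heller2025}; and (iv) fixed points for exponential ramps, which can become unstable at large Knudsen number \cite{knudsen2026}. These works use equations of M\"uller-Israel-Stewart (MIS) type with a single relaxation time. On the microscopic side, the amplitude of one pair obeys an equation with a half derivative in time \cite{qi2021}. Sharell and Enss recently solved it for a zero-energy pair under quenches and power-law drives, and they recovered MIS behavior by adding a phenomenological decay time \cite{sharell2026}.

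Two questions remain open. Does the attractor follow from the Hamiltonian of the thermal gas when no relaxation time is put in? And what becomes of it when the drive is not weak? We answer both for all power-law ramps at leading order in the fugacity $z$. The attractor turns out to exist only for part of these ramps, and the boundary lies at a finite drive strength that linear response cannot detect.

The calculation uses the dynamical virial expansion, introduced for sudden quenches in \cite{sun2020}, and the theory of time-dependent zero-range potentials \cite{yafaev1984}. The special role of the scale-invariant ramp $a\propto\sqrt t$ is known \cite{yafaev1984, qi2021, maki2022}, as is the general fact that gapless relaxation can preserve initial conditions \cite{kirkpatrick2021, gavassino2026}. The new results are the nonlinear thermal memory kernel, the classification of the ramps, the threshold $g_c$, and the attractor beyond it.

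\section{Relaxation-time description}

We consider a uniform, balanced two-component Fermi gas with zero-range interaction in three dimensions. We set $\hbar=k_B=m=1$ and write $\kappa_t=1/a(t)$. The bulk pressure $\Pi$, the expansion rate $V_a$ and the effective bulk viscosity are \cite{fujii2018, fujii2024}
\begin{align}
  \Pi=\frac{\kappa_t}{12\pi}\,(\mathcal C-\mathcal C_\text{eq}),\qquad
  V_a=\frac{3\dot\kappa_t}{\kappa_t},\qquad
  \zeta_\text{eff}=-\frac{\Pi}{V_a},
\end{align}
where $\mathcal C$ is the contact density and $\mathcal C_\text{eq}$ its instantaneous equilibrium value. As in \cite{fujii2024}, the gas is in equilibrium at $\kappa=gt_0^{-\alpha}$ until a time $t_0>0$ and is then driven according to
\begin{align}
  \label{eq:drive}
  \kappa_t=g\,t^{-\alpha}\qquad(t\ge t_0,\ \alpha>0,\ g\ne0).
\end{align}
Different starting times $t_0$ provide different initial conditions for the same drive. Near unitarity the viscosity carries an overall factor $\kappa^2$. We therefore say that the drive has an \emph{attractor} if, for any two starting times, the difference between the curves $\zeta_\text{eff}(t)/\kappa_t^2$ vanishes as $t\to\infty$. The MIS equation
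\begin{align}
  \label{eq:mis}
  \tau_\zeta\dot\Pi+\Pi=-\zeta V_a
\end{align}
predicts that it vanishes exponentially for all $\alpha$ and $g$ \cite{fujii2024, enss2024}.

This conclusion depends on the assumed exponential relaxation, even for weak drives. At any temperature, linear response around unitarity gives $\mathcal C-\mathcal C_\text{eq}=-\int_{t_0}^tds\,\mathcal K(t-s)\dot\kappa_s$ with some relaxation function $\mathcal K$. Suppose that $\mathcal K$ is integrable and has a tail $\mathcal K(\tau)\simeq A\tau^{-\ell}$. Splitting the integral at $s=t/2$ and applying dominated convergence to each part yields
\begin{align}
  \label{eq:linear}
  \frac{\zeta_\text{eff}}{\zeta}=1+o(1)
  +\frac{A+o(1)}{\alpha\int_0^\infty d\tau\,\mathcal K(\tau)}\;
  t_0^{-\alpha}\,t^{\alpha+1-\ell}.
\end{align}
The starting time is thus forgotten only for $\alpha<\ell-1$. Fluctuating hydrodynamics predicts $\ell=3/2$ in the normal phase \cite{martinez2017}. If that prediction holds, weak ramps with $\alpha\ge1/2$ never lose their memory. Beyond linear response the drive also modifies the tail, so the kernel has to be computed in the presence of the drive.

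\section{Virial expansion and memory kernel}

The initial state is proportional to $z^{\hat N}e^{-\beta\hat H(t_0)}$ with $\beta=1/T$, and the evolution conserves particle number. The contact first appears at order $z^2$, from one $\uparrow\downarrow$ pair in a relative $s$ wave \cite{sun2020}. The reduced radial wave function $\psi(r)$ of this pair obeys $\psi'(0)=-\kappa\psi(0)$. Its Hamiltonian is, as a quadratic form,
\begin{align}
  h_\kappa=h_0-\kappa\,|0\rangle\langle0|,\qquad \langle0|\psi\rangle=\psi(0),
\end{align}
where $h_0=-\partial_r^2$ with Neumann boundary condition. Let $U(t,s)$ be the unitary propagator of $h_{\kappa_t}$ \cite{yafaev1984}. The contact of the pair is $4\pi|\psi(0)|^2$ \cite{tan2008}. The center of mass contributes a factor $2^{3/2}/\lambda^3$ per volume, with $\lambda=\sqrt{2\pi\beta}$. At order $z^2$ we therefore have
\begin{align}
  \mathcal C(t)=4\pi\,\frac{2^{3/2}z^2}{\lambda^3}\,\langle0|\rho(t)|0\rangle,\qquad
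  \rho(t)=U(t,t_0)\,e^{-\beta h_{\kappa_{t_0}}}\,U(t_0,t).
\end{align}
The work per particle is of order $z$, so heating changes $\mathcal C_\text{eq}$ only at order $z^3$. Hence $\mathcal C_\text{eq}$ is given by the same formula with $\rho(t)$ replaced by $e^{-\beta h_{\kappa_t}}$.

All results below concern this $z^2$ coefficient, which means that $z\to0$ is taken before $t\to\infty$. We do not bound the higher orders. At small finite $z$ one expects the long-time laws to describe an intermediate window, which ends at the latest at the collision time $\sim1/(zT)$. The MIS attractor is predicted to form much earlier, on the density-independent scale $\tau_\zeta\sim1/T$ \cite{enss2024, enss2019}, so this limit tests it directly.

To obtain $\mathcal C-\mathcal C_\text{eq}$ we use a standard device of nonequilibrium statistical mechanics \cite{zubarev1974} and differentiate $U(t,s)e^{-\beta h_{\kappa_s}}U(s,t)$ with respect to $s$. The derivatives of the two propagators cancel, and integration over $s$ gives
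\begin{align}
  \label{eq:rho}
  \rho(t)-e^{-\beta h_{\kappa_t}}
  =-\int_{t_0}^tds\,\dot\kappa_s\int_0^\beta d\sigma\;
  U(t,s)|\psi_\sigma\rangle\langle\psi_{\beta-\sigma}|U(s,t),\qquad
  |\psi_\sigma\rangle=e^{-\sigma h_{\kappa_s}}|0\rangle .
\end{align}
In terms of the pair return amplitude $G_\sigma(t,s)=\langle0|U(t,s)|\psi_\sigma\rangle$, the bulk pressure is
\begin{align}
  \label{eq:memory}
  \Pi(t)=-\frac{2^{3/2}z^2\beta}{3\pi\lambda^3}\,\kappa_t\int_{t_0}^tds\,K(t,s)\,\dot\kappa_s,\qquad
  K(t,s)=\frac\pi\beta\int_0^\beta d\sigma\,G_\sigma(t,s)\,G^*_{\beta-\sigma}(t,s).
\end{align}
This equation replaces Eq.~\eqref{eq:mis}. It holds for an arbitrary drive, and the real kernel $K$ contains the drive to all orders. For the ramps \eqref{eq:drive} it becomes
\begin{align}
  \label{eq:Phi}
  \zeta_\text{eff}=\frac{2^{3/2}z^2\beta\kappa_t^2}{9\pi\lambda^3}\,\Phi(t;t_0),\qquad
  \Phi(t;t_0)=\int_{t_0}^tds\,\Bigl(\frac ts\Bigr)^{\alpha+1}K(t,s).
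\end{align}
The starting time enters only through the lower limit of integration.

Below, the constants implied by $\lesssim$ and $O(\cdot)$ may depend on $\alpha$, $g$, $\beta$ and $t_0$. They are uniform in $t>s\ge t_0$ and $0\le\sigma\le\beta$.

\subsection{Constant scattering length}

At fixed $\kappa=k$ the scattering states have spectral weight $\sqrt E/[\pi(E+k^2)]$ at $r=0$. For $k\le0$ and $\operatorname{Im}\tau\le0$, a rotation of the energy contour gives
\begin{align}
  \label{eq:P}
  P_k(\tau)\equiv\langle0|e^{-i\tau h_k}|0\rangle
  =\frac1{\pi\sqrt{i\tau}}\int_0^\infty dx\,\frac{\sqrt x\,e^{-x}}{x+ik^2\tau},\qquad
  P_0(\tau)=\frac1{\sqrt{i\pi\tau}}.
\end{align}
For $k>0$ the bound state adds a term, $P_k=P_{-k}+2ke^{ik^2\tau}$. For bounded $k$ of either sign it follows that $P_k(-i\sigma)=(\pi\sigma)^{-1/2}+O(k)$. Moreover $|x+ik^2\tau|\ge\max(x,k^2|\tau|)$. For $k<0$ and real $\tau>0$ this implies
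\begin{align}
  \label{eq:w}
  |P_k(\tau-i\sigma)|+|k\partial_kP_k(\tau-i\sigma)|\lesssim w_k(\tau+\sigma),\qquad
  w_k(\tau)=\min\bigl(\tau^{-1/2},\,k^{-2}\tau^{-3/2}\bigr).
\end{align}
We shall use $w_k(\tau)\le1/(|k|\tau)$, $\int_0^\infty w_k\,d\tau=4/|k|$ and $\int_0^\infty\tau w_k^2\,d\tau=2/k^2$.

Inserting $G_\sigma=P_k(t-s-i\sigma)$ into Eq.~\eqref{eq:memory} defines the equilibrium kernel $K_k(t-s)$. For $k<0$ its time integral is the Navier-Stokes value of $\Phi$ at this order,
\begin{align}
  \label{eq:NS}
  \Phi_\text{NS}(k)=\int_0^\infty d\tau\,K_k(\tau)
  =\int_0^\infty dE\,\frac{E\,e^{-\beta E}}{(E+k^2)^2}
  =-\ln(\beta k^2)-1-\gamma_E+o(1).
\end{align}
The last form holds for $k\to0^-$, and $\gamma_E$ is Euler's constant. Equation~\eqref{eq:NS} reproduces the zero-frequency limit of the known virial viscosity \cite{enss2019, nishida2019, hofmann2020}; the opposite order of limits is discussed in \cite{fujii2020, fujii2023}. At unitarity the $\sigma$ integral is elementary,
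\begin{align}
  \label{eq:K0}
  K_0(\tau)=\frac2\beta\arcsin\Bigl(\sqrt{1+\tau^2/\beta^2}-\tau/\beta\Bigr),\qquad
  \int_0^Ld\tau\,K_0(\tau)=\ln\frac{4L}\beta+o(1)
\end{align}
for $L\to\infty$, where the second formula follows by substituting $\tau=\beta\sinh x$. The $\sqrt\tau$ cusp of $K_0$ at short times is the $\omega^{-3/2}$ contact tail. The kernel does drop on the scale $1/T$, but afterwards it decays only as $1/\tau$.

\subsection{Time-dependent scattering length}

For any constant reference value $k$, Duhamel's formula reads
\begin{align}
  \label{eq:fwd}
  U(t,s)-e^{-i(t-s)h_k}
  &=i\int_s^tdu\,(\kappa_u-k)\,e^{-i(t-u)h_k}|0\rangle\langle0|U(u,s)\\
  \label{eq:bwd}
  &=i\int_s^tdu\,(\kappa_u-k)\,U(t,u)|0\rangle\langle0|e^{-i(u-s)h_k}.
\end{align}
Setting $k=0$ gives an Abel equation for $G(t,s)\equiv\langle0|U(t,s)|0\rangle$, which is the integral form of the pair equation of \cite{qi2021, sharell2026},
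\begin{align}
  \label{eq:abel}
  G(t,s)=P_0(t-s)+i\int_s^tdu\,P_0(t-u)\,\kappa_u\,G(u,s).
\end{align}
On any bounded time interval its iteration converges to a unique solution with $\sqrt{t-s}\,|G|$ bounded.

The thermal amplitude $G_\sigma$ follows from $G$ by an integration. Let $k=\kappa_s$. For $r>0$ the function $\psi_\sigma(r)$ solves the heat equation with zero initial data and boundary value $P_k(-i\sigma)$. Hence
\begin{align}
  \psi_\sigma(r)=\int_0^\sigma d\sigma'\,P_k\bigl(-i(\sigma-\sigma')\bigr)\,
  \frac{r\,e^{-r^2/4\sigma'}}{\sqrt{4\pi\sigma'^3}} .
\end{align}
To propagate this state with $h_0$, we use the identity
\begin{align}
  \int_0^\infty dr\,\frac{e^{ir^2/4\tau}}{\sqrt{i\pi\tau}}\,\frac{r\,e^{-r^2/4\sigma'}}{\sqrt{4\pi\sigma'^3}}
  =\frac{\sqrt{i\tau/\sigma'}}{\pi(\sigma'+i\tau)}
  =\int_0^\tau d\tau'\,\frac{i\,P_0(\tau-\tau')}{\sqrt{4\pi}\,(\sigma'+i\tau')^{3/2}}.
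\end{align}
By Eq.~\eqref{eq:fwd}, $G_\sigma$ obeys Eq.~\eqref{eq:abel} with the source $\langle0|e^{-i(t-s)h_0}|\psi_\sigma\rangle$. The identity expresses this source as a superposition of delayed sources $P_0$. Linearity and uniqueness then give
\begin{align}
  \label{eq:smear}
  G_\sigma(t,s)=\int_0^{t-s}d\tau\,G(t,s+\tau)\,j_{\kappa_s}(\tau),\qquad
  j_k(\tau)=\frac i{\sqrt{4\pi}}\int_0^\sigma d\sigma'\,
  \frac{P_k\bigl(-i(\sigma-\sigma')\bigr)}{(\sigma'+i\tau)^{3/2}}.
\end{align}
From $P_k(-i\sigma)=(\pi\sigma)^{-1/2}+O(k)$ we obtain
\begin{align}
  \label{eq:j}
  |j_k|\lesssim J_\sigma,\qquad |j_k-j_0|\lesssim|k|J_\sigma,\qquad
  \int_0^\infty d\tau\,j_k=1+O(k),\qquad
  J_\sigma(\tau)=\frac{\sqrt{\sigma/\tau}}{\pi(\sigma+\tau)}.
\end{align}
The function $J_\sigma$ has unit integral and obeys $J_\sigma\lesssim\min(\tau^{-1},\tau^{-3/2})$. Its convolution with $\tau^{-1/2}$ equals $(\tau+\sigma)^{-1/2}$.

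\section{Attractors for power-law drives}

The results are expressed through the function
\begin{align}
  \label{eq:D}
  D(p)=e^{-i\pi/4}\,\frac{\Gamma(p+\frac34)}{\Gamma(p+\frac14)}
\end{align}
and the critical drive strength
\begin{align}
  \label{eq:gc}
  g_c=-\frac{(1+16y_c^2)\,\bigl|\Gamma(\frac14+iy_c)\bigr|^2}{16\pi\sqrt{y_c}}\approx-0.747,\qquad
  y_c=\frac{W(\pi/2)}{2\pi}\approx0.1186,
\end{align}
where $W$ is the Lambert function. Let $p_0(g)$ be the root of $D(p)=g$ with the largest real part, and define the memory exponent $\theta(g)=1+2\operatorname{Re}p_0(g)$. We shall show that $\theta(g)$ has the sign of $g-g_c$, and that for $t\to\infty$ there are three types of behavior.

(i) For $\alpha<1/2$ and $g<0$, all initial conditions approach the Navier-Stokes value,
\begin{align}
  \label{eq:res1}
  \Phi(t;t_0)=\Phi_\text{NS}(\kappa_t)+O(\varepsilon_t),\qquad
  \varepsilon_t=\frac1{\kappa_t^2\,t}=\frac{t^{2\alpha-1}}{g^2}.
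\end{align}

(ii) For $\alpha=1/2$ and $g<g_c$, any two initial conditions merge as $O(t^{\theta(g)})$. They follow an attractor with a fixed offset from the Navier-Stokes value, $\Phi(t;t_0)=\Phi_\text{NS}(\kappa_t)+\Delta(g)+o(1)$, where
\begin{align}
  \label{eq:res2}
  \Delta(g)=\frac12\int_{-\infty}^\infty dy\,
  \Biggl[\frac1{|D(-\frac12+iy)-g|^2}-\frac1{|\sqrt{y-i0}-g|^2}\Biggr].
\end{align}

(iii) For all other ramps except the critical one, the initial condition dominates,
\begin{align}
  \label{eq:res3}
  \Phi(t;t_0)=\bigl[M(t_0)+o(1)\bigr]\,t^\theta,\qquad
  \theta=\begin{cases}
    1, & \alpha<1/2,\ g>0,\\
    \theta(g), & \alpha=1/2,\ g>g_c,\\
    \alpha, & \alpha>1/2.
  \end{cases}
\end{align}
The amplitude $M(t_0)$ is positive for all sufficiently large $t_0$ and tends to zero as $t_0\to\infty$. It is therefore not constant, and even the ratio of two curves remembers their starting times.

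For the critical ramp $\alpha=1/2$, $g=g_c$, the difference between two curves tends to a constant. This constant is nonzero if the starting times are distinct and late enough. An attractor thus exists exactly in cases (i) and (ii). The rest of this section derives these statements.

\subsection{Slow ramps at negative scattering length}

We need the following form of Gronwall's inequality. Fix $t$ and $\eta>1/2$, and let $I\ge0$ be such that $X(s)=\sqrt{t-s}\,I(s)$ is bounded for $t_0\le s<t$. Then
\begin{align}
  \label{eq:gronwall}
  I(s)\lesssim\frac N{\sqrt{t-s}}+\int_s^tdu\,\frac{I(u)}{u^\eta\sqrt{u-s}}
  \quad\text{implies}\quad I(s)\lesssim\frac N{\sqrt{t-s}},
\end{align}
uniformly in $t$ and $N$. Indeed, the hypothesis gives
\begin{align*}
  X(s)\lesssim N+\int_s^tdu\,u^{-\eta}\bigl[(u-s)^{-1/2}+(t-u)^{-1/2}\bigr]X(u).
\end{align*}
We apply H\"older's inequality with exponent $3$ for $u^{-2\eta/3}X(u)$ and exponent $3/2$ for the remaining factor. The norm of that factor is bounded, because $u^{-\eta/2}$ decreases and $\int_s^\infty du\,u^{-\eta/2}(u-s)^{-3/4}\lesssim1$. Thus $X(s)^3\lesssim N^3+\int_s^tdu\,u^{-2\eta}X(u)^3$. Since $2\eta>1$, the ordinary Gronwall inequality yields $X\lesssim N$.

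Now let $\alpha<1/2$ and $g<0$. We compare $G_\sigma$ with its equilibrium form and set $R_\sigma=G_\sigma(t,s)-P_{\kappa_s}(t-s-i\sigma)$. For $u>s$ the drive satisfies
\begin{align}
  \label{eq:lip}
  |\kappa_u-\kappa_s|\le|\kappa_s|\,(u-s)/u .
\end{align}
Equation~\eqref{eq:bwd} with $k=\kappa_s$, together with the bound \eqref{eq:w}, gives
\begin{align}
  \label{eq:RI}
  |R_\sigma|\lesssim\frac{I(s)}{|\kappa_s|},\qquad
  I(s)=\int_s^tdu\,\frac{|G(t,u)|}{u\sqrt{u-s}} .
\end{align}
The case $\sigma=0$ reads $|G(t,u)|\lesssim w_{\kappa_u}(t-u)+I(u)/|\kappa_u|$. Inserting it into $I(s)$ produces the hypothesis of \eqref{eq:gronwall} with $\eta=1-\alpha$ and the source term
\begin{align}
  \int_s^tdu\,\frac{w_{\kappa_u}(t-u)}{u\sqrt{u-s}}\lesssim\frac1{|\kappa_t|\,t\sqrt{t-s}} .
\end{align}
To verify this bound for $u<t/2$, use $w_{\kappa_u}(t-u)\lesssim t^{-3/2}/|\kappa_t\kappa_u|$ and $\int_s^\infty du\,u^{\alpha-1}(u-s)^{-1/2}\lesssim1$. For $u>t/2$, use $w_{\kappa_u}/u\le2w_{\kappa_t}/t$ and split $[s,t]$ at its midpoint. The lower half is controlled by $w_k\le1/(|k|\tau)$ and the upper half by $\int w_k=4/|k|$. We conclude that
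\begin{align}
  \label{eq:R}
  |R_\sigma|\lesssim\frac1{|\kappa_s\kappa_t|\,t\sqrt{t-s}} .
\end{align}

For $s<t/2$ this gives $|K(t,s)|\lesssim\kappa_s^{-2}\kappa_t^{-2}t^{-3}$, so these times contribute $O(\varepsilon_t^2)$ to $\Phi$. Equation~\eqref{eq:R} also implies $|G|\lesssim(t-s)^{-1/2}$ and hence $I(s)\lesssim1/s$. For $s>t/2$ we therefore have $|R_\sigma|\lesssim1/(|\kappa_t|t)$. Replacing $K(t,s)$ by $K_{\kappa_s}(t-s)$ in this range changes $\Phi$ by at most a constant times
\begin{align*}
  \int_0^{t/2}d\tau\,\Bigl[\frac{w_{\kappa_t}(\tau)}{|\kappa_t|t}+\frac1{\kappa_t^2t^2}\Bigr]=O(\varepsilon_t).
\end{align*}
Next we replace $(t/s)^{\alpha+1}K_{\kappa_s}$ by $K_{\kappa_t}$. By Eq.~\eqref{eq:w} the error is of order $t^{-1}\int\tau w_{\kappa_t}^2d\tau=O(\varepsilon_t)$. Extending the remaining integral from $t-s=t/2$ to infinity costs $O(\varepsilon_t^2)$. This establishes Eq.~\eqref{eq:res1}.

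\subsection{The scale-invariant ramp}

For $\alpha=1/2$ we write
\begin{align}
  G(t,s)=(ts)^{-1/4}f(x),\qquad x=\ln(t/s).
\end{align}
Equation~\eqref{eq:abel} becomes the convolution equation $f=f_0+ig\,f_0*f$ with $f_0(x)=[2\pi i\sinh(x/2)]^{-1/2}$. The Laplace transform of $f_0$ is a Beta integral and equals $-i/D(p)$. Therefore
\begin{align}
  \label{eq:fhat}
  \hat f(p)=\int_0^\infty dx\,e^{-px}f(x)=\frac{-i}{D(p)-g}.
\end{align}
The pole condition $D(p)=g$ has the form of the quantization condition for two trapped atoms \cite{busch1998}, continued to imaginary trap frequency.

In the half plane $\operatorname{Re}p\ge-3/4$ the function $D$ has one simple zero at $p=-1/4$ and one pole at $p=-3/4$. For large $|p|$ it behaves as $e^{-i\pi/4}\sqrt p\,[1+O(p^{-2})]$. The reflection and recursion formulas of the Gamma function give its values on three vertical lines,
\begin{align}
  \label{eq:line0}
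  D(iy)&=\frac{2\pi}{|\Gamma(\frac14+iy)|^2\,(e^{\pi y}+ie^{-\pi y})},\\
  \label{eq:line1}
  D(-\tfrac12+iy)&=\frac{y+i/4}{D(iy)}
  =\frac{|\Gamma(\frac14+iy)|^2}{2\pi}
  \Bigl[ye^{\pi y}-\tfrac14e^{-\pi y}+i\bigl(\tfrac14e^{\pi y}+ye^{-\pi y}\bigr)\Bigr],\\
  \label{eq:line2}
  D(-\tfrac34+iy)&=\Bigl(1+\frac i{2y}\Bigr)D(\tfrac14+iy).
\end{align}
Equation~\eqref{eq:line0} shows that $-\pi/2<\arg D<0$ on the imaginary axis. Because $\arg D$ is bounded and harmonic for $\operatorname{Re}p\ge0$, the same holds in that whole half plane, which therefore contains no root for real $g$. Equation~\eqref{eq:line2} then gives $-\pi<\arg D<\pi/2$ on the line $\operatorname{Re}p=-3/4$, so no root lies on this line for $g\le0$. Finally, the expression \eqref{eq:line1} is real at exactly one point, $y=-y_c$ with $4y_c=e^{-2\pi y_c}$. Its value there is the number $g_c$ of Eq.~\eqref{eq:gc}.

For bounded $g$ the roots stay away from infinity and from the pole. By the argument principle, their number in a strip can change only when a root crosses its boundary. We start from the single root $p=-1/4$ at $g=0$. It follows that there is exactly one root with $\operatorname{Re}p>-3/4$ for every $g\le0$, and exactly one with $\operatorname{Re}p>-1/2$ for every $g>g_c$. For $g<g_c$ the number of roots with $\operatorname{Re}p\ge-1/2$ is again constant. It must be zero, since the large-$p$ form of $D$ excludes large negative values in that half plane. Hence $p_0$ is a simple root with $-3/4<\operatorname{Re}p_0<0$, and $\theta(g)$ has the sign of $g-g_c$.

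Expanding $D$ near its zero, near its pole and at infinity gives
\begin{align}
  \label{eq:limits}
  \theta(g)=\tfrac12+\sqrt{2/\pi}\;g+O(g^2),\qquad
  \theta(-\infty)=-\tfrac12,\qquad\theta(+\infty)=1 .
\end{align}
Linear response around unitarity retains only the value $\theta(0)=1/2$.

To invert Eq.~\eqref{eq:fhat}, we subtract $e^{-i\pi/4}(p+1)^{-1/2}+g(p+1)^{-1}$ from $\hat f$, which leaves a remainder of order $|p|^{-3/2}$. We then shift the contour to $\operatorname{Re}p=-b$, with $b=3/4$ for $g<0$ and $b=1/2$ for $g>0$. Only the pole $p_0$ is crossed, so that for all $x>0$
\begin{align}
  \label{eq:f}
  f(x)=\frac{e^{-x}}{\sqrt{i\pi x}}+Z\,e^{p_0x}+O(e^{-bx}),\qquad Z=\frac{-i}{D'(p_0)}\ne0 .
\end{align}

\subsection{Memory of the starting time}

For all $\alpha\ge1/2$ there is an exponent $\nu$, with real part $\mu<1/2$, such that
\begin{align}
  \label{eq:H}
  |G(t,s)|\lesssim\frac{(s/t)^\mu}{\sqrt{t-s}},\qquad
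  \lim_{t\to\infty}\sqrt t\,(t/s)^\nu\,G(t,s)=Z(s),\qquad
  \lim_{s\to\infty}Z(s)=Z\ne0 .
\end{align}
For $\alpha=1/2$ this follows from Eq.~\eqref{eq:f}, with $\nu=-1/4-p_0$ and $Z(s)=Z$. For $\alpha>1/2$ it holds with $\nu=0$. In that case the bound follows from Eq.~\eqref{eq:bwd} with $k=0$ and from \eqref{eq:gronwall} with $\eta=\alpha$. The function $\kappa_uG(u,s)$ is then integrable, and the range $u>t/2$ in Eq.~\eqref{eq:abel} contributes only $O(t^{-\alpha})$. Hence
\begin{align*}
  \sqrt{i\pi}\,Z(s)=1+i\int_s^\infty du\,\kappa_uG(u,s)=1+O(s^{1/2-\alpha}).
\end{align*}

The properties \eqref{eq:H} carry over to $G_\sigma$. To see this, split the integral \eqref{eq:smear} at $\tau=(t-s)/2$. The upper part is bounded by a constant times $\min[(t-s)^{-1/2},(t-s)^{-1}]$. Because $\mu<1/2$, it obeys the bound in \eqref{eq:H} and drops out of the limit. In the lower part the integrand is bounded by a constant times $(t-s)^{-1/2}(s/t)^\mu(1+\tau/s)^\mu J_\sigma(\tau)$, and $\int d\tau\,(1+\tau/s)^\mu J_\sigma\lesssim1$. By dominated convergence, $Z(s)$ is replaced by
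\begin{align*}
  Z_\sigma(s)=\int_0^\infty d\tau\,Z(s+\tau)\,(1+\tau/s)^\nu\,j_{\kappa_s}(\tau).
\end{align*}
This function is bounded, and by Eq.~\eqref{eq:j} it tends to $Z$ as $s\to\infty$.

Consequently $t(t/s)^{2\mu}K(t,s)$ is bounded for $s<t/2$. For $t\to\infty$ it converges to $Q(s)=(\pi/\beta)\int_0^\beta d\sigma\,Z_\sigma Z^*_{\beta-\sigma}$, and $Q(s)\to\pi|Z|^2>0$ as $s\to\infty$. Equation~\eqref{eq:Phi} now gives
\begin{align}
  \label{eq:diff}
  \Phi(t;t_0)-\Phi(t;t_1)=t^\theta\Bigl[\int_{t_0}^{t_1}ds\,\frac{Q(s)}{s^{1+\theta}}+o(1)\Bigr],\qquad
  \theta=\alpha-2\mu .
\end{align}
This exponent equals $\theta(g)$ for $\alpha=1/2$ and $\alpha$ for $\alpha>1/2$. Equation~\eqref{eq:diff} proves the merging rate in case (ii) and the statement about the critical ramp.

If $\theta>0$, dominated convergence applies to the whole range $s<t/2$. For $s>t/2$, Eq.~\eqref{eq:smear} gives $|G_\sigma|\lesssim(t-s+\sigma)^{-1/2}$, so this range adds only $O(\ln t)$ to $\Phi$. We obtain Eq.~\eqref{eq:res3} for $\alpha\ge1/2$, with
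\begin{align}
  M(t_0)=\int_{t_0}^\infty ds\,\frac{Q(s)}{s^{1+\theta}}
  \simeq\frac{\pi|Z|^2}\theta\,t_0^{-\theta}\qquad(t_0\to\infty).
\end{align}

\subsection{The attractor beyond the critical drive}

Let $\alpha=1/2$ and $g<g_c$, so that $\theta<0$. We divide the integral \eqref{eq:Phi} at $x=\ln(t/s)=\delta$, with $\delta$ small and fixed.

For $x>\delta$ the integrand is $e^x\sqrt{ts}\,K(t,s)\,dx$, which is bounded by a $\delta$-dependent multiple of $e^{\theta x}$. At fixed $x$, the same splitting of Eq.~\eqref{eq:smear} as above shows that $(ts)^{1/4}G_\sigma\to f(x)$ for $t\to\infty$. This part therefore converges to $\pi\int_\delta^\infty dx\,e^x|f|^2$.

For $x<\delta$, Eq.~\eqref{eq:f} gives $G=P_0(t-s)+O(t^{-1/2})$. Equations~\eqref{eq:smear} and \eqref{eq:j} then imply, with $\tau=t-s$,
\begin{align*}
  |G_\sigma-P_0(\tau-i\sigma)|\lesssim\frac{1+(\tau+\sigma)^{-1/2}}{\sqrt t},\qquad
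  |K(t,s)-K_0(\tau)|\lesssim\frac1{\sqrt{t\tau}} .
\end{align*}
By Eq.~\eqref{eq:K0} this part equals $\ln(4\delta t/\beta)+O(\sqrt\delta)+o(1)$. Letting first $t\to\infty$ and then $\delta\to0$, we find
\begin{align}
  \lim_{t\to\infty}\Bigl[\Phi-\ln\frac{4t}\beta\Bigr]
  =\lim_{\delta\to0}\Bigl[\ln\delta+\pi\int_\delta^\infty dx\,e^x|f(x)|^2\Bigr].
\end{align}

To evaluate the right-hand side we compare $e^{x/2}f$ with $f_1(x)=e^{-x}/\sqrt{i\pi x}$, for which $\pi\int_\delta^\infty|f_1|^2dx=-\ln(2\delta)-\gamma_E+o(1)$. The difference $e^{x/2}f-f_1$ is bounded and decays exponentially, and its Fourier transform is $O(1/|y|)$. Parseval's formula therefore applies to $e^x|f|^2-|f_1|^2$ and gives the attractor
\begin{align}
  \Phi=\ln\frac{2t}\beta-\gamma_E
  +\frac12\int_{-\infty}^\infty dy\,
  \Biggl[\frac1{|D(-\frac12+iy)-g|^2}-\frac1{\sqrt{1+y^2}}\Biggr]+o(1).
\end{align}
If $D$ is replaced by $\sqrt{y-i0}$, the integral term equals $-1-\ln(2g^2)$ and the expression reduces to Eq.~\eqref{eq:NS}. Subtracting the two yields Eq.~\eqref{eq:res2}.

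The offset $\Delta(g)$ diverges as $g\uparrow g_c$, because its integrand develops a double pole at $y=-y_c$. In the opposite limit $g\to-\infty$, the expansion $D(-\frac12+iy)=\sqrt{y-i0}\,[1+i/(4y)+O(y^{-2})]$ gives
\begin{align}
  \Delta(g)\simeq\frac{|g|}4\int_0^\infty\frac{dy}{\sqrt y\,(y+g^2)^2}
  =\frac\pi{8g^2}=\frac\pi8\,\frac{a(t)^2}t .
\end{align}
The leading correction to Navier-Stokes behavior is thus set by $a^2/t$, where Eq.~\eqref{eq:mis} would give $\tau_\zeta/t$. The scale-invariant ramp keeps this parameter constant, and Eq.~\eqref{eq:res2} contains it to all orders. Since $\Phi_\text{NS}$ grows as $\ln t$, the ratio $\Phi/\Phi_\text{NS}$ tends to one only logarithmically.

\subsection{Slow ramps at positive scattering length}

In the remaining case $\alpha<1/2$, $g>0$, the memory is carried by dimers with wave function $\phi_t(r)=\sqrt{2\kappa_t}\,e^{-\kappa_tr}$. The dimer amplitude $B_\sigma=\langle\phi_t|U(t,s)|\psi_\sigma\rangle$ obeys $|B_\sigma|\le\|\psi_\sigma\|\lesssim\sigma^{-1/4}$. We take $k=\kappa_t$ in Eq.~\eqref{eq:fwd} and project onto the scattering states of $h_{\kappa_t}$, whose propagator at $r=0$ is $P_{-\kappa_t}$. With Eqs.~\eqref{eq:w} and \eqref{eq:lip} this gives
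\begin{align}
  \label{eq:bec}
  G_\sigma(t,s)=\sqrt{2\kappa_t}\,B_\sigma+O\bigl((t-s+\sigma)^{-1/2}\bigr)+S(t),\qquad
  |S(t)|\lesssim\varepsilon_t\int_s^tdu\,\frac{\kappa_u|G_\sigma(u,s)|}{\sqrt{t-u}} .
\end{align}
The second term is the scattering part of $\langle0|e^{-i(t-s)h_{\kappa_t}}|\psi_\sigma\rangle$. Its bound follows from Eq.~\eqref{eq:w} and the imaginary-time Duhamel formula
\begin{align*}
  |\psi_\sigma\rangle=e^{-\sigma h_{\kappa_t}}|0\rangle
  +(\kappa_s-\kappa_t)\int_0^\sigma d\sigma'\,P_{\kappa_s}\bigl(-i(\sigma-\sigma')\bigr)\,e^{-\sigma'h_{\kappa_t}}|0\rangle .
\end{align*}

Let $Y(t)=\sup_{s<u\le t}\sigma^{1/4}|S(u)|/\sqrt{\kappa_u}$. We insert the first relation in \eqref{eq:bec} into the second and use
\begin{align*}
  \int_0^tdu\,\frac{\kappa_u^{3/2}}{\sqrt{t-u}}\lesssim\kappa_t^{3/2}\sqrt t,\qquad
  \int_s^tdu\,\frac{\kappa_u}{\sqrt{(t-u)(u-s)}}\lesssim\kappa_t .
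\end{align*}
The result is $\sigma^{1/4}|S(t)|/\sqrt{\kappa_t}\lesssim\sqrt{\varepsilon_t}\,[1+Y(t)]$. On bounded time intervals $Y$ is bounded, because $\sqrt{t-s}\,|G_\sigma|$ is. Since $\varepsilon_t\to0$, it follows that $Y$ is bounded for all times, and $|S|\lesssim\sigma^{-1/4}\sqrt{\varepsilon_t\kappa_t}$.

With respect to the measure $|\dot\kappa_s|\,ds\,d\sigma$, the first term of $G_\sigma$ in Eq.~\eqref{eq:bec} has squared norm $O(\kappa_t)$. The other two have squared norms $O(t^{-1}\ln t)$ and $O(\varepsilon_t\kappa_t)$, which are both $o(\kappa_t)$. By the Cauchy-Schwarz inequality only the dimer term survives in Eq.~\eqref{eq:memory}. It is evaluated by taking the expectation value of Eq.~\eqref{eq:rho} in the state $\phi_t$, so that
\begin{align}
  \Phi(t;t_0)=\frac{2\pi t}{\alpha\beta}\,\bigl[n(t)-1+o(1)\bigr],\qquad
  n(t)=\langle\phi_t|\rho(t)|\phi_t\rangle .
\end{align}

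It remains to control $n(t)$, which we do by the usual adiabatic argument \cite{kato1950}. The function $\xi_t=\alpha r^2\phi_t/(4t)$ satisfies the boundary condition and $(h_{\kappa_t}+\kappa_t^2)\xi_t=\dot\phi_t$. Therefore $e^{i\int^t\kappa^2}(\phi_t+i\xi_t)$ solves the Schr\"odinger equation up to a residual of norm $\|\dot\xi_t\|$. By scaling, $\|\xi_t\|$ and $t\|\dot\xi_t\|$ equal $\varepsilon_t$ times constants that depend only on $\alpha$. The residual is thus integrable in time. Hence $U(t_0,t)\phi_t$ converges, up to a phase, to a unit vector $\chi$, and $|\langle\phi_{t_0}|\chi\rangle|\to1$ as $t_0\to\infty$. In particular, $n(\infty)$ exists.

Along the ramp the energy of any state changes at the rate $-\dot\kappa\,|\psi(0)|^2\ge0$. The state $U(t_0,t)\phi_t$ therefore has negative mean energy at time $t_0$. Combining this with the operator inequalities
\begin{align*}
  1-\beta h_{\kappa_{t_0}}+\tfrac12\beta^2\kappa_{t_0}^4|\phi_{t_0}\rangle\langle\phi_{t_0}|
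  \le e^{-\beta h_{\kappa_{t_0}}}\le e^{\beta\kappa_{t_0}^2}
\end{align*}
gives
\begin{align}
  \tfrac12\beta^2\kappa_{t_0}^4\,|\langle\phi_{t_0}|\chi\rangle|^2
  \le n(\infty)-1\le e^{\beta\kappa_{t_0}^2}-1 .
\end{align}
The amplitude $M(t_0)=2\pi[n(\infty)-1]/(\alpha\beta)$ is thus positive for large $t_0$ and vanishes as $t_0\to\infty$. This completes the derivation of Eq.~\eqref{eq:res3}.

\subsection{Measurement of the memory exponent}

The exponent $\theta(g)$ can be determined without knowing the equilibrium contact. One prepares two samples at the same temperature and fugacity, starts the same scale-invariant ramp at times $t_0$ and $t_1$, and records the contact as a function of time, as in \cite{bardon2014}. The equilibrium part cancels in the difference, and Eqs.~\eqref{eq:Phi} and \eqref{eq:diff} give
\begin{align}
  \mathcal C(t;t_0)-\mathcal C(t;t_1)\propto t^{\theta(g)-3/2}.
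\end{align}
By Eq.~\eqref{eq:limits} the power tends to $-2$ for $g\to-\infty$, equals $-1$ for weak drives, and tends to $-1/2$ for $g\to+\infty$. It passes through $-3/2$ at the critical ramp, which in physical units is $a(t)\approx-1.34\sqrt{\hbar t/m}$. Drives of this strength are realistic: the ramp proposed for $^{40}$K in \cite{fujii2024} corresponds to $|g|\approx1.2$. A test of the present results would require a hotter or more dilute gas than the one considered there.

\section{Conclusion}

At leading order in the fugacity, the bulk pressure of a driven Fermi gas follows from the Hamiltonian without a relaxation-time ansatz and without expanding in the drive. The outcome differs qualitatively from the MIS prediction. Ramps toward unitarity have an attractor only when they approach from negative scattering length with $\alpha<1/2$, or with $\alpha=1/2$ and $g<g_c$. In the scale-invariant case the drive itself sets how fast the gas forgets, through the root of $D(p)=g$. For all other ramps the effective viscosity keeps a record of the starting time.

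These statements are exact for the $z^2$ coefficient, and they leave two problems open. One is the crossover to the collisional regime, where further atoms break up the pairs that carry the memory; it requires a resummation of higher virial orders \cite{fujii2023}. The other is the degenerate gas, for which we have only the linear-response criterion \eqref{eq:linear}. The identity behind Eq.~\eqref{eq:rho} holds for the full many-body density operator, and evaluating it with in-medium pair propagators could show whether a critical drive persists at low temperature.

\begin{thebibliography}{99}

\bibitem{fujii2018} K.~Fujii, Y.~Nishida, ``Hydrodynamics with spacetime-dependent scattering length'', \emph{Phys. Rev. A} \textbf{98} (2018), 063634.

\bibitem{heller2015} M.~P. Heller, M.~Spali\'nski, ``Hydrodynamics beyond the gradient expansion: resurgence and resummation'', \emph{Phys. Rev. Lett.} \textbf{115} (2015), 072501.

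\bibitem{fujii2024} K.~Fujii, T.~Enss, ``Hydrodynamic attractor in ultracold atoms'', \emph{Phys. Rev. Lett.} \textbf{133} (2024), 173402.

\bibitem{enss2024} T.~Enss, ``Quantum transport in strongly correlated Fermi gases'', arXiv:2411.13165.

\bibitem{mazeliauskas2026} A.~Mazeliauskas, T.~Enss, ``Hydrodynamic attractor in periodically driven ultracold quantum gases'', \emph{Phys. Rev. Lett.} \textbf{136} (2026), 103402.

\bibitem{heller2025} M.~P. Heller, C.~Werthmann, ``Experimentally accessible drive-induced attractor in a Fermi gas near unitarity'', arXiv:2507.02838.

\bibitem{knudsen2026} ``Hydrodynamic attractor of constant Knudsen number in ultracold atoms near unitarity'', arXiv:2612.48465.

\bibitem{qi2021} R.~Qi, Z.~Shi, H.~Zhai, ``Maximum energy growth rate in dilute quantum gases'', \emph{Phys. Rev. Lett.} \textbf{126} (2021), 240401.

\bibitem{sharell2026} U.~Sharell, T.~Enss, ``Fractional short-time dynamics in driven quantum gases'', arXiv:2605.28606.

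\bibitem{sun2020} M.~Sun, P.~Zhang, H.~Zhai, ``High temperature virial expansion to universal quench dynamics'', \emph{Phys. Rev. Lett.} \textbf{125} (2020), 110404.

\bibitem{yafaev1984} D.~R. Yafaev, ``Scattering theory for time-dependent zero-range potentials'', \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} \textbf{40} (1984), 343--359.

\bibitem{maki2022} J.~Maki, S.~Zhang, F.~Zhou, ``Dynamics of strongly interacting Fermi gases with time-dependent interactions: consequence of conformal symmetry'', \emph{Phys. Rev. Lett.} \textbf{128} (2022), 040401.

\bibitem{kirkpatrick2021} T.~R. Kirkpatrick, D.~Belitz, J.~R. Dorfman, ``Non-hydrodynamic initial conditions are not soon forgotten'', arXiv:2102.08447.

\bibitem{gavassino2026} L.~Gavassino, S.~Mitra, R.~Singh, ``Hydrodynamics without a relaxation gap: memory effects, nonlocality, and superdiffusion'', arXiv:2606.01805.

\bibitem{martinez2017} M.~Martinez, T.~Sch\"afer, ``Hydrodynamic tails and a fluctuation bound on the bulk viscosity'', \emph{Phys. Rev. A} \textbf{96} (2017), 063607.

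\bibitem{tan2008} S.~Tan, ``Large momentum part of a strongly correlated Fermi gas'', \emph{Ann. Phys.} \textbf{323} (2008), 2971.

\bibitem{enss2019} T.~Enss, ``Bulk viscosity and contact correlations in attractive Fermi gases'', \emph{Phys. Rev. Lett.} \textbf{123} (2019), 205301.

\bibitem{zubarev1974} D.~N. Zubarev, \emph{Nonequilibrium Statistical Thermodynamics}, Consultants Bureau, New York, 1974.

\bibitem{nishida2019} Y.~Nishida, ``Viscosity spectral functions of resonating fermions in the quantum virial expansion'', \emph{Ann. Phys.} \textbf{410} (2019), 167949.

\bibitem{hofmann2020} J.~Hofmann, ``High-temperature expansion of the viscosity in interacting quantum gases'', \emph{Phys. Rev. A} \textbf{101} (2020), 013620.

\bibitem{fujii2020} K.~Fujii, Y.~Nishida, ``Bulk viscosity of resonating fermions revisited: Kubo formula, sum rule, and the dimer and high-temperature limits'', \emph{Phys. Rev. A} \textbf{102} (2020), 023310.

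\bibitem{fujii2023} K.~Fujii, T.~Enss, ``Bulk viscosity of resonantly interacting fermions in the quantum virial expansion'', \emph{Ann. Phys.} \textbf{453} (2023), 169296.

\bibitem{busch1998} T.~Busch, B.-G. Englert, K.~Rz\k{a}\.zewski, M.~Wilkens, ``Two cold atoms in a harmonic trap'', \emph{Found. Phys.} \textbf{28} (1998), 549.

\bibitem{kato1950} T.~Kato, ``On the adiabatic theorem of quantum mechanics'', \emph{J. Phys. Soc. Jpn.} \textbf{5} (1950), 435.

\bibitem{bardon2014} A.~B. Bardon \emph{et al.}, ``Transverse demagnetization dynamics of a unitary Fermi gas'', \emph{Science} \textbf{344} (2014), 722.

\end{thebibliography}

\end{document}
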